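\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{2^*}}
\newcommand{\tz}{{2^\#}}
\newcommand{\tf}{{2^\flat}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Gir\~ao's sharp inequalities without blow-up]
{A short proof of Gir\~ao's family of sharp Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$, $N\ge5$, be a smooth bounded domain and let $S$ be the
best Sobolev constant. Gir\~ao showed that the Sobolev inequality in $H^1(\Om)$
holds with the half-space constant $S/2^{2/N}$ after adding a suitable $L^q$
remainder, for each $q\in[\frac{2N}{N-1},\frac{2(N-1)}{N-2}]$. He also showed
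that the best coefficient of the remainder separates existence from
nonexistence of least energy critical points. We give a short proof of the full
theorem. The blow-up and spectral analysis are replaced by two integral
estimates, each obtained by inserting explicit test functions in the Euler
equation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om$ is a smooth bounded domain of $\R^N$ with $N\ge5$, and $a>0$
is fixed. We write $|\cdot|_p$ for the norm of $L^p(\Om)$, $S$ for the best
Sobolev constant of $\R^N$, and
\[
\|u\|^2=|\nabla u|_2^2+a|u|_2^2,\quad
\tf=\tfrac{2N}{N-1},\quad \tz=\tfrac{2(N-1)}{N-2},\quad \ts=\tfrac{2N}{N-2},
\quad \Sigma=S/2^{2/N}.
\]

Cherrier \cite{Ch} proved that $\sigma|u|_\ts^2\le|\nabla u|_2^2+C_\sigma|u|_2^2$
on $H^1(\Om)$ for each $\sigma<\Sigma$. By the work of Adimurthi and Mancini
\cite{AM} and X.J.~Wang \cite{W}, this fails for $\sigma=\Sigma$. M.~Zhu
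\cite{Z} reached the constant $\Sigma$ with a remainder $|u|_\tf^2$. Building on
his work with Costa \cite{CG}, Gir\~ao \cite{G1,G2} then obtained the family
\begin{equation}\label{main}
\Sigma|u|_\ts^2\le\|u\|^2+\alpha_0
\bigg(\frac{\|u\|}{|u|_\ts^{\ts/2}}\bigg)^{s}|u|_q^{qt},
\qquad u\in H^1(\Om)\setminus\{0\},
\end{equation}
where $\tf\le q\le\tz$ and $s,t$ are defined in \eqref{st}. The case $q=\tf$ is
Zhu's inequality.

The proof in \cite{G2} follows the method of Adimurthi, Pacella and Yadava
\cite{APY}. A sequence of minimizers is blown up, its limit is identified, and
its maximum points are shown to lie on $\partial\Om$. The minimizers are then
projected on the manifold of instantons, and the error is controlled by the
convergence of the spectra of weighted eigenvalue problems.

The present proof needs none of these steps. It studies a single minimizer $u$,
with $|u|_\ts=1$ and energy below $\Sigma$, and lets $|u|_2$ play the part of
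the concentration scale. If $z$ is the coordinatewise median of the measure
$u^\ts dx$, then
\begin{equation}\label{two}
\int_\Om|x-z|^2|\nabla u|^2\le C|u|_2^2
\qquad\text{and}\qquad |u|_2\le C|u|_q^{qt}.
\end{equation}
We get the first estimate by testing the Euler equation with
$((x_i-z_i)^\pm)^2u$, and the second by testing it with $u^{(N-4)/N}$.
Flattening the boundary costs only a factor $1+O(|x-z|)$ in the Dirichlet
integrand. So \eqref{two} gives $\Sigma\le\|u\|^2+C|u|_q^{qt}$, and this bounds
the coefficient of the remainder.

Several ideas are borrowed. Proving a sharp inequality through the minimizers
that would violate it goes back to Hebey and Vaugon \cite{HV}. Reducing the
error made in a chart to moments of the minimizer is the strategy of Druet
\cite{D} and Aubin and Li \cite{AL}; see Morpurgo and Qin \cite{MQ} for a recent
instance. In those papers the moments are estimated after a blow-up analysis.
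Zhou and Zou \cite[Section~2.1]{ZZ} localize without blow-up on the sphere, by
cutoff estimates for radial minimizers. The gain of a factor $2^{2/N}$ from
balancing the mass appears in Aubin \cite{A2}. Absorbing the critical term on a
set of small mass is a device of Brezis and Kato \cite{BK}, and testing with
powers of $u$ is Moser's \cite{M}. The existence argument adapts that of Brezis
and Nirenberg \cite{BN}. Our contribution is the direct derivation of
\eqref{two} and the observation that it suffices.

Section~2 sets up the functionals, derives the differential inequality
satisfied by their minimizers, and states the theorem. Section~3 contains the
flattening, the existence of minimizers and the estimates \eqref{two}. The
theorem is proved in Section~4. The Appendix has the test function computation
that makes $\alpha_0$ positive.

\section{The functionals and their Euler inequality}

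Integrals with no domain indicated are taken over $\Om$, and
$\langle u,\varphi\rangle=\int(\nabla u\cdot\nabla\varphi+au\varphi)$. The
letters $c$, $C$, $C_1$ denote positive constants depending only on $N$, $a$ and
$\Om$. In particular, they do not depend on $q$ or on the parameter $\alpha$
below.

Besides the Sobolev and Rellich--Kondrachov embedding theorems, we quote two
results. The first is the theorem of Aubin \cite{A1} and Talenti \cite{T}: we
have $S\|w\|_{L^\ts(\R^N)}^2\le\int_{\R^N}|\nabla w|^2$ for $w\in H^1(\R^N)$,
and the instanton
\[
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}
\]
satisfies $-\Delta U=U^{\ts-1}$ and $\int_{\R^N}U^\ts=S^{N/2}$. By even
reflection, for every half-space $H$,
\begin{equation}\label{half}
\Sigma\|w\|_{L^\ts(H)}^2\le\int_H|\nabla w|^2,\qquad w\in H^1(H).
\end{equation}
The second is the Brezis--Lieb lemma \cite{BL}: if $(u_k)$ is bounded in $L^p$,
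$1\le p<\infty$, and $u_k\to u$ a.e., then $|u_k|_p^p-|u_k-u|_p^p\to|u|_p^p$.

For $\tf\le q\le\tz$ put
\begin{equation}\label{st}
s=2-N+\frac{q}{\ts-q}\in[0,1],\qquad t=\frac{2}{(N-2)(\ts-q)}\in(0,1].
\end{equation}
These exponents satisfy
\begin{equation}\label{rel}
qt=2+\frac{2s}{N-2},\qquad 2+\frac{\ts s}{2}=s+qt,\qquad \tz=tq+(1-t)\ts.
\end{equation}
For $\alpha\ge0$ and $u\in H^1(\Om)\setminus\{0\}$, the functional of \cite{G2}
is
\[
\Psi_\alpha(u)=\frac{\|u\|^2}{|u|_\ts^2}
+\alpha\,\frac{\|u\|^s\,|u|_q^{qt}}{|u|_\ts^{2+\ts s/2}},
\qquad\text{and we set}\quad S_\alpha=\inf\Psi_\alpha.
\]
It is of class $C^1$, homogeneous of degree zero, and unchanged when $u$ is
replaced by $|u|$. A \emph{least energy critical point} of $\Psi_\alpha$ is a
function at which $S_\alpha$ is attained. We call it \emph{normalized} if
$u\ge0$ and $|u|_\ts=1$. Note that $S_\alpha$ is nondecreasing in $\alpha$, and
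that $S_0$ is positive and independent of $q$.

From the Euler equation we keep only the following inequality. Set
\[
\Lambda=\Big(1+\frac1N\Big)\Sigma.
\]
Since $1+1/N<e^{1/N}<2^{2/N}$, we have
\begin{equation}\label{gap}
2^{-2/N}\Lambda<\Sigma.
\end{equation}

\begin{lem}\label{euler}
If $S_\alpha<\Sigma$ and $u$ is a normalized least energy critical point of
$\Psi_\alpha$, then
\begin{equation}\label{sub}
\langle u,\varphi\rangle\le\Lambda\int u^{\ts-1}\varphi
\qquad\text{for all nonnegative }\varphi\in H^1(\Om).
\end{equation}
\end{lem}

\begin{proof}
Let $y=\alpha\|u\|^{s-2}|u|_q^{qt}\ge0$, so that $S_\alpha=(1+y)\|u\|^2$. By
\eqref{rel}, the equation $\Psi_\alpha'(u)\varphi=0$ reads
\[
(2+sy)\langle u,\varphi\rangle
+qty\,\frac{\|u\|^2}{|u|_q^q}\int u^{q-1}\varphi
=(2+sy+qty)\|u\|^2\int u^{\ts-1}\varphi.
\]
Drop the second term, which is nonnegative, and divide by $2+sy$. Since
$\frac{sy}{2+sy}\le\frac{y}{2+y}\le\frac{1+y}{4}$, we have
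\[
1+\frac{qty}{2+sy}\le1+y+\frac{2}{N-2}\cdot\frac{sy}{2+sy}
\le(1+y)\Big(1+\frac1{2(N-2)}\Big).
\]
The resulting coefficient of $\int u^{\ts-1}\varphi$ is therefore at most
$(1+1/N)S_\alpha<\Lambda$.
\end{proof}

We can now state the main theorem of \cite{G2}.

\begin{thm}[Gir\~ao]\label{thm}
Let $\Om\subset\R^N$, $N\ge5$, be a smooth bounded domain, $a>0$ and
$\tf\le q\le\tz$. There is a number $\alpha_0=\alpha_0(q,a,\Om)\in(0,\infty)$
with the following properties.
\begin{enumerate}
\item[(i)] For $0\le\alpha<\alpha_0$, the functional $\Psi_\alpha$ has a least
energy critical point $u_\alpha$, and $\Psi_\alpha(u_\alpha)<S/2^{2/N}$.
\item[(ii)] For $\alpha>\alpha_0$, it has none, and
$\inf\Psi_\alpha=S/2^{2/N}$.
\end{enumerate}
In particular, \eqref{main} holds.
\end{thm}

\section{Existence and estimates of least energy critical points}

We begin with a Sobolev inequality whose constant is $\Sigma$ at an arbitrarily
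prescribed point $z$. Cherrier's inequality is a by-product.

\begin{lem}\label{flat}
There is $K=K(\Om)>0$ such that, for all $z\in\R^N$ and $u\in H^1(\Om)$,
\begin{equation}\label{weight}
\Sigma|u|_\ts^2\le\int(1+K|x-z|)^2\big(|\nabla u|^2+Ku^2\big).
\end{equation}
Moreover, for each $\sigma\in(0,\Sigma)$ there is $C_\sigma$ such that, for all
$u\in H^1(\Om)$,
\begin{equation}\label{cher}
\sigma|u|_\ts^2\le|\nabla u|_2^2+C_\sigma|u|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Cover $\overline\Om$ by finitely many open balls $B$ of two kinds. Either
$B\subset\Om$, or, after a rigid motion, $\Om\cap B=D\cap B$ with
$D=\{(x',x_N):x_N>g(x')\}$ and $g\in C_c^\infty(\R^{N-1})$. Take $K$ at least as
large as the Lipschitz constants of all the $\nabla g$. We claim that if
$v\in H^1(\Om)$ vanishes outside a compact subset of one of these balls, then
\begin{equation}\label{local}
\Sigma|v|_\ts^2\le\int(1+K|x-z|)^2|\nabla v|^2 .
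\end{equation}
For $B\subset\Om$ this is clear, as $\Sigma<S$. Otherwise extend
$v|_{\Om\cap B}$ by zero to $D$, and put
\[
h(x')=g(x')-\nabla g(z')\cdot x',\qquad T(x)=(x',x_N-h(x')).
\]
The map $T$ preserves volume and takes $D$ onto the half-space
$\{x_N>\nabla g(z')\cdot x'\}$. The function $w=v\circ T^{-1}$ satisfies
\[
\nabla w(T(x))=\nabla v(x)+\partial_Nv(x)\,(\nabla h(x'),0),
\qquad |\nabla h(x')|\le K|x-z|.
\]
So \eqref{local} follows from \eqref{half} applied to $w$.

If $\chi_j$ are finitely many smooth functions with $\sum\chi_j^2=1$ on
$\overline\Om$, then the triangle inequality in $L^{\ts/2}$ and the identity
$\sum\chi_j\nabla\chi_j=0$ give
\begin{equation}\label{ims}
|u|_\ts^2\le\sum|\chi_ju|_\ts^2,\qquad
\sum|\nabla(\chi_ju)|^2=|\nabla u|^2+u^2\sum|\nabla\chi_j|^2 .
\end{equation}
Choose the $\chi_j$ subordinate to the cover, and enlarge $K$ so that
$\sum|\nabla\chi_j|^2\le K$. Summing \eqref{local} over $v=\chi_ju$ gives
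\eqref{weight}.

For \eqref{cher}, let $r>0$ satisfy $(1+Kr)^2=\Sigma/\sigma$, and choose new
$\chi_j$ supported in balls $B_r(z_j)$. Apply \eqref{weight} to $\chi_ju$ with
$z=z_j$, and sum using \eqref{ims}.
\end{proof}

\begin{lem}\label{exist}
If $S_\alpha<\Sigma$, then $\Psi_\alpha$ has a normalized least energy critical
point.
\end{lem}

\begin{proof}
Take a minimizing sequence with $u_k\ge0$ and $|u_k|_\ts=1$. Along a
subsequence, $\|u_k\|^2\to A\le S_\alpha$, and $u_k\to u$ weakly in $H^1(\Om)$,
strongly in $L^2$ and $L^q$, and a.e. Thus
$S_\alpha=A+\alpha A^{s/2}|u|_q^{qt}$. Let $m=|u|_\ts^\ts\in[0,1]$. Apply
\eqref{cher} to $u_k-u$, use the Brezis--Lieb lemma, and let
$\sigma\uparrow\Sigma$. This yields
\[
A-\|u\|^2=\lim\|u_k-u\|^2\ge\Sigma(1-m)^{2/\ts}\ge\Sigma(1-m).
\]
Since $A<\Sigma$, it follows that $m>0$ and $\|u\|^2\le Am$. Therefore
\begin{align*}
mS_\alpha\le m^{2/\ts}\Psi_\alpha(u)
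&=\|u\|^2+\alpha\big(\|u\|^2/m\big)^{s/2}|u|_q^{qt}\\
&\le\|u\|^2+\alpha A^{s/2}|u|_q^{qt}\le S_\alpha-\Sigma(1-m).
\end{align*}
As $S_\alpha<\Sigma$, this forces $m=1$, and then $\Psi_\alpha(u)=S_\alpha$.
\end{proof}

The next two lemmas are the estimates \eqref{two}. Minimality enters them only
through \eqref{sub}.

\begin{lem}\label{moment}
Let $u\in H^1(\Om)$ satisfy $u\ge0$, $|u|_\ts=1$ and \eqref{sub}. There is
$z\in\R^N$ such that $|x-z|\le C$ for $x\in\Om$ and
\[
\int|x-z|^2|\nabla u|^2\le C|u|_2^2 .
\]
\end{lem}

\begin{proof}
For each $i$, choose $z_i$ so that the hyperplane $\{x_i=z_i\}$ divides the
measure $u^\ts dx$ into two equal parts. Then $|x_i-z_i|\le\diam\Om$ in $\Om$.
Let $\phi$ be one of the $2N$ functions $(x_i-z_i)^\pm$. We have
$|\nabla\phi|\le1$ and $\int_{\{\phi>0\}}u^\ts=\frac12$. By \eqref{sub} with
$\varphi=\phi^2u$ and H\"older's inequality on $\{\phi>0\}$,
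\begin{align*}
|\nabla(\phi u)|_2^2&=\int\nabla u\cdot\nabla(\phi^2u)+\int u^2|\nabla\phi|^2\\
&\le\Lambda\int u^{\ts-2}(\phi u)^2+|u|_2^2
\le2^{-2/N}\Lambda\,|\phi u|_\ts^2+|u|_2^2 .
\end{align*}
By \eqref{gap} we may fix $\sigma\in(2^{-2/N}\Lambda,\Sigma)$. Applying
\eqref{cher} to $\phi u$, we obtain
\[
\Big(1-\frac{2^{-2/N}\Lambda}{\sigma}\Big)|\nabla(\phi u)|_2^2\le C|u|_2^2 .
\]
Hence $|\phi\nabla u|_2\le|\nabla(\phi u)|_2+|u|_2\le C|u|_2$. The squares of
the $2N$ functions $\phi$ add up to $|x-z|^2$, and the lemma follows.
\end{proof}

\begin{lem}\label{reverse}
Let $u\in H^1(\Om)$ satisfy $u\ge0$, $|u|_\ts=1$ and \eqref{sub}. Then
\[
|u|_2\le C\int u^\tz\le C|u|_q^{qt}.
\]
\end{lem}

\begin{proof}
Let $\gamma=\frac{N-4}{N}$, which lies in $(0,1)$ because $N\ge5$. For $\eta>0$,
the functions $\varphi=(u+\eta)^\gamma$ and $w=(u+\eta)^{(1+\gamma)/2}$ belong
to $H^1(\Om)$, and
\[
\nabla u\cdot\nabla\varphi\ge\gamma|\nabla w|^2,\qquad
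u\varphi=w^2-\eta\varphi,\qquad w^\ts=(u+\eta)^2 .
\]
By the definition of $S_0$ and \eqref{sub},
\[
\gamma S_0|w|_\ts^2\le\gamma\|w\|^2
\le\langle u,\varphi\rangle+a\eta\int\varphi
\le\Lambda\int u^{\ts-1}\varphi+a\eta\int\varphi .
\]
Let $\eta\downarrow0$, by dominated convergence. Since
$\ts-1+\gamma=\frac4N\cdot\tz+\frac{N-4}N\cdot2$, H\"older's inequality gives
\[
\gamma S_0\Big(\int u^2\Big)^{\frac{N-2}N}\le\Lambda\int u^{\ts-1+\gamma}
\le\Lambda\Big(\int u^\tz\Big)^{\frac4N}\Big(\int u^2\Big)^{\frac{N-4}N}.
\]
Thus $|u|_2\le(\Lambda/(\gamma S_0))^{N/4}\int u^\tz$. Finally, by \eqref{rel}
and H\"older's inequality again,
$\int u^\tz\le(\int u^q)^t(\int u^\ts)^{1-t}=|u|_q^{qt}$.
\end{proof}

\section{Proof of the main theorem}

Let $I=\{\alpha\ge0:S_\alpha<\Sigma\}$ and $\alpha_0=\sup I$. By
Lemma~\ref{test} in the Appendix, $S_\alpha\le\Sigma$ for all $\alpha$, and some
$v$ has $\Psi_0(v)<\Sigma$. Then $\Psi_\alpha(v)<\Sigma$ for small $\alpha>0$,
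so $\alpha_0>0$.

We show that $\alpha_0$ is finite. Let $\alpha\in I$ and let $u$ be given by
Lemma~\ref{exist}, so that
\begin{equation}\label{upper}
\|u\|^2+\alpha\|u\|^s|u|_q^{qt}<\Sigma.
\end{equation}
In particular, $|\nabla u|_2$ and $|u|_2$ are at most $C$. By Lemma~\ref{euler},
$u$ satisfies \eqref{sub}. We apply \eqref{weight} at the point $z$ of
Lemma~\ref{moment}, and then use Lemmas~\ref{moment} and~\ref{reverse} in turn:
\begin{align*}
\Sigma&\le\Big(|\nabla u|_2+K\big|\,|x-z|\nabla u\,\big|_2\Big)^2+C|u|_2^2\\
&\le\|u\|^2+C|u|_2\\
&\le\|u\|^2+C_1|u|_q^{qt}.
\end{align*}
Comparison with \eqref{upper} gives $\alpha\|u\|^s<C_1$. Since $\|u\|^2\ge S_0$,
we conclude that
\[
\alpha_0\le C_1S_0^{-s/2}<\infty.
\]

If $0\le\alpha<\alpha_0$, then $\alpha\in I$ by monotonicity, and
Lemma~\ref{exist} gives (i). If $\alpha>\alpha_0$, then $S_\alpha=\Sigma$. Were
this infimum attained at some $u$, we would have
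$\Psi_{\alpha'}(u)<\Psi_\alpha(u)=\Sigma$ for $\alpha_0<\alpha'<\alpha$,
contrary to the definition of $\alpha_0$. This proves (ii). Letting
$\alpha\downarrow\alpha_0$ in $\Sigma\le\Psi_\alpha(u)$, with $u$ fixed, gives
\eqref{main}.\qed

\appendix
\section{The estimate for $\Psi_\alpha$ on a boundary instanton}

The inequality $S_0<\Sigma$ is due to Adimurthi and Mancini \cite{AM} and
X.J.~Wang \cite{W}. We include a proof based on Green's formula, since only the
sign of the first order term is needed.

\begin{lem}\label{test}
We have $S_0<\Sigma$, and $S_\alpha\le\Sigma$ for every $\alpha\ge0$.
\end{lem}

\begin{proof}
Take a ball that contains $\Om$ and whose boundary touches $\partial\Om$. After
a rigid motion, the ball is $B_R(Re_N)$ and $0$ is a point of contact. Then
$x_N\ge|x|^2/(2R)$ on $\overline\Om$. Near $0$ we have $\Om=\{x_N>g(x')\}$, with
$g(0)=0$ and $\nabla g(0)=0$. By Taylor's formula,
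$x'\cdot\nabla g=2g+O(|x'|^3)$. Hence, for some $r>0$, the outer normal $\nu$
satisfies
\[
x\cdot\nu=\frac{x'\cdot\nabla g-g}{\sqrt{1+|\nabla g|^2}}
=\frac{x_N+O(|x|^3)}{\sqrt{1+|\nabla g|^2}}\ge c|x|^2
\qquad\text{on }\partial\Om\cap B_r(0).
\]
Let $U_\eps(x)=\eps^{-(N-2)/2}U(x/\eps)$. By Green's formula,
\[
|\nabla U_\eps|_2^2=|U_\eps|_\ts^\ts
-(N-2)\int_{\partial\Om}\frac{(x\cdot\nu)\,U_\eps^2}{N(N-2)\eps^2+|x|^2}.
\]
The last integrand is nonnegative for $|x|<r$ and is $O(\eps^{N-2})$ for
$|x|\ge r$. For small $\eps$ it is at least $c\eps^{2-N}$ on
$\partial\Om\cap\{\eps<|x|<2\eps\}$, a set of area at least $c\eps^{N-1}$. Also
$|U_\eps|_2^2\le C\eps^2$, because $U\in L^2(\R^N)$ when $N\ge5$. So, for small
$\eps$,
\[
S_0|U_\eps|_\ts^2\le\|U_\eps\|^2\le|U_\eps|_\ts^\ts-c\eps+C\eps^2<|U_\eps|_\ts^\ts .
\]
Since $\Om\subset\{x_N>0\}$, we have $|U_\eps|_\ts^\ts\le S^{N/2}/2$. Therefore
\[
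S_0\le\Psi_0(U_\eps)<|U_\eps|_\ts^{\ts-2}\le(S^{N/2}/2)^{2/N}=\Sigma .
\]
These inequalities also show that $\|U_\eps\|$ is bounded and that
$|U_\eps|_\ts$ is bounded away from zero. Interpolation between $L^2$ and
$L^\ts$ gives $|U_\eps|_q\to0$ as $\eps\to0$. Thus
$\Psi_\alpha(U_\eps)-\Psi_0(U_\eps)\to0$, and $S_\alpha\le\Sigma$.
\end{proof}

\end{document}
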